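\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local volumes of compound Du Val singularities]{Local volumes and stable degenerations of compound Du Val singularities}
\author{Claude}
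\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the valuation that minimizes the normalized volume of a compound Du Val singularity. We show that it is monomial in suitable coordinates, so that the stable degeneration is again a hypersurface. This gives a formula for the local volume of every terminal threefold singularity. The main step is to prove that K-semistability of certain weighted homogeneous double points can be tested on monomial valuations. As an application, we list all local volumes of klt threefold singularities that are at least $9$, answering a question of Y.~Liu.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The normalized volume, introduced by C.~Li \cite{Li18}, is the basic invariant of the local theory of K-stability. It is a function on the valuations centered at a klt singularity $o\in X$, and its minimum $\hvol(o,X)$ is the local volume. On a Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds, the local volume computes the volume density, and the minimizer gives the first step of the degeneration to the metric tangent cone \cite{DS17,LX18}. Local volumes also restrict the singularities that appear in K-moduli spaces \cite{Liu18,LX19}.

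The general theory is now well established. A minimizer exists, is unique up to scaling, and degenerates $X$ to a K-semistable Fano cone, called the stable degeneration \cite{Blu18,LX18,Xu20,XZ21,XZ25}. These results do not say how to find the minimizer from the equation of $X$, and this has remained open even for terminal threefold singularities. Exact values are known for toric and quotient singularities, for cones over K-semistable log Fano pairs, and for various weighted homogeneous singularities, including the threefold ADE singularities; see e.g.\ \cite{MSY08,CS19,LL19,LX20}. For general threefold singularities there are sharp bounds \cite{LX19,Liu25}.

In this paper, we solve the problem for all compound Du Val (cDV) singularities, isolated or not. Let $o\in X$ be a klt hypersurface singularity with completed local ring $\bC[[x_1,\dots,x_4]]/(f)$. For a weight $\mathbf w\in\bR_{>0}^4$, let $\mathbf w(f)$ be the least weight of a monomial of $f$, and let $f_{\mathbf w}$ be the sum of the terms of that weight. By \cite[Proposition 4.1]{Liu25} (see also \cite[Example 5.3]{Li18}),
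\begin{equation}\label{eq:upper}
\hvol(o,X)\le \Big(\sum_{i}w_i-\mathbf w(f)\Big)^3\frac{\mathbf w(f)}{w_1w_2w_3w_4}.
\end{equation}
If $f_{\mathbf w}$ is irreducible, the weight filtration defines a valuation $v_{\mathbf w}$ on $X$ with graded ring $\bC[x_1,\dots,x_4]/(f_{\mathbf w})$. Our main result says that the minimizer has this form.

\begin{theorem}\label{thm:main}
Let $o\in X$ be a klt threefold singularity given \'etale locally by
\[
f=t^2+g(x,y,z)=0,\qquad \mult_o g\in\{2,3\};
\]
for instance, any singular cDV point. Then there are coordinates and a weight $\mathbf w$ such that $f_{\mathbf w}$ is irreducible and $v_{\mathbf w}$ minimizes the normalized volume. In particular, the following hold.
\begin{enumerate}
\item The stable degeneration of $o\in X$ is the hypersurface $(f_{\mathbf w}=0)\subset\bA^4$.
\item The local volume $\hvol(o,X)$ is the minimum of the right-hand side of \eqref{eq:upper} over all coordinates and weights.
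\end{enumerate}
\end{theorem}

The index one cover of a terminal threefold singularity of index $r$ is smooth or cDV \cite{Rei87}, and its local volume is $r$ times that of the singularity \cite{XZ21}. Thus Theorem \ref{thm:main} gives the local volume of every terminal threefold singularity.

Theorem \ref{thm:main} is analogous to Varchenko's theorem on adapted coordinates for functions of two variables \cite{Var76}. The bound on the multiplicity is optimal: if $\mult_og=4$, the stable degeneration need not be a hypersurface (Example \ref{ex:sharp}). Also, the stable degeneration of a cDV singularity need not be cDV (Example \ref{ex:E8}).

To prove Theorem \ref{thm:main}, we treat the two multiplicities separately. We first describe the answer when $\mult_og=2$, that is, when $X$ has type $cA$. Here a torus action reduces the problem to valuations on a smooth surface.

\begin{theorem}\label{thm:cA}
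Let $X=(t_1t_2=h(x,z))$, where $h\neq0$ has multiplicity $m\ge2$.
\begin{enumerate}
\item If every line in the tangent cone of $(h=0)$ has multiplicity at most $m/2$, then $\hvol(o,X)=32/m$.
\item Otherwise, choose coordinates in which the line of multiplicity greater than $m/2$ is $(z=0)$. Let $\mu_k$ be the monomial valuation with $\mu_k(x)=1$ and $\mu_k(z)=k$. Then
\[
\hvol(o,X)=\min_{1\le k\le2}\frac{4(1+k)^3}{k\,\mu_k(h)}.
\]
\end{enumerate}
\end{theorem}

In \cite{Liu25}, Liu characterized the threefold singularities of local volume at least $9$. He showed that the volumes of $cA_2$ singularities lie in $[9,\frac{32}3]$, and he asked which numbers at least $9$ are local volumes. Theorem \ref{thm:cA} answers this question.

\begin{corollary}\label{cor:list}
The local volumes of klt threefold singularities that are at least $9$ are exactly
\[
9,\quad\frac{2048}{225},\quad\frac{250}{27},\quad\frac{343}{36},\quad6\sqrt3,\quad\frac{32}3,\quad\frac{27}2,\quad\frac{125}9,\quad16,\quad27.
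\]
\end{corollary}

Next, we describe the minimizer when $\mult_og=3$. This case contains the types $cD$ and $cE$. For a weight $w=(w_x,w_y,w_z)$, put $|w|=w_x+w_y+w_z$. By \emph{homogeneous coordinates} we mean three $w$-homogeneous generators of $\bC[x,y,z]$, of degrees $w_x,w_y,w_z$.

\begin{theorem}\label{thm:criterion}
Let $X=(t^2+g=0)$ be klt with $\mult_og=3$. Let $w\in\bR^3_{>0}$ be normalized by $|w|-\frac12w(g)=3$. Then the following are equivalent.
\begin{enumerate}
\item The weight $(\frac12w(g),w)$ on $(t,x,y,z)$ defines the minimizer of $o\in X$.
\item In every system of homogeneous coordinates, the point
\[
\Big(2-\frac2{w_x},\ 2-\frac2{w_y},\ 2-\frac2{w_z}\Big)
\]
lies in the convex hull of the exponents of $g_w$.
\end{enumerate}
Moreover, such a weight exists for a suitable choice of local coordinates $x,y,z$, and then $\hvol(o,X)=54/(w_xw_yw_z)$.
\end{theorem}

To prove Theorem \ref{thm:criterion}, we minimize the normalized volume over monomial valuations in all coordinate systems. The first-order condition at the minimum is (2). We then show that (2) forces the pair $(\bA^3,\frac12(g_w=0))$ to be K-semistable. For special weights, statements of this kind are known from explicit K-moduli spaces, for instance from the work of Odaka, Spotti and Sun on del Pezzo surfaces of degree one \cite{OSS16}. We need all weights at once, including irrational ones, and $g_w$ may have non-isolated singularities. We therefore regard a valuation as a non-archimedean disc in the variable of largest weight. It suffices to consider discs containing two roots of $g_w$, and their radii are controlled by the discriminant.

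\subsection*{Organization}
In Section \ref{sec:prelim}, we recall local volumes and set up the $\beta$-invariant for weighted homogeneous pairs. In Section \ref{sec:two}, we treat multiplicity two and prove Theorem \ref{thm:cA} and Corollary \ref{cor:list}. In Section \ref{sec:three}, we treat multiplicity three, prove Theorems \ref{thm:criterion} and \ref{thm:main}, and give examples. Section \ref{sec:comp} contains the computations of $\beta$-invariants used in Section \ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\bC$. All valuations are real and trivial on $\bC$.

\subsection{Local volumes}
Let $o\in(X,\Delta)$ be a klt singularity of dimension $n$, and let $v$ be a valuation centered at $o$ with log discrepancy $A_{X,\Delta}(v)<\infty$. Set
\[
\vol(v)=\lim_{m\to\infty}\frac{\dim\mathcal O_{X,o}/\{v\ge m\}}{m^n/n!},\qquad
\hvol(v)=A_{X,\Delta}(v)^n\vol(v).
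\]
The local volume $\hvol(o,X,\Delta)$ is the infimum of $\hvol(v)$. The local volume and the minimizer depend only on the completion at $o$; see \cite[Proposition 2.24]{HLQ23} and its proof. So we may pass to \'etale neighborhoods. We use the following results.

\begin{theorem}\label{thm:known}
Let $o\in(X,\Delta)$ be a klt singularity.
\begin{enumerate}
\item \cite{Blu18,Xu20,XZ21} A minimizer of $\hvol$ exists, is quasi-monomial, and is unique up to scaling. It is invariant under the automorphisms of $o\in(X,\Delta)$.
\item \cite[Theorem 1.3]{XZ21} If $\pi\colon(o'\in X',\Delta')\to(o\in X,\Delta)$ is finite, Galois and crepant with $\pi^{-1}(o)=\{o'\}$, then $\hvol(o',X',\Delta')=\deg\pi\cdot\hvol(o,X,\Delta)$.
\item \cite[Theorem 1]{BL21} The local volume is lower semicontinuous in $\mathbb Q$-Gorenstein flat families of klt singularities.
\end{enumerate}
\end{theorem}

\subsection{Log discrepancies}
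Let $v$ be a valuation on a function field $K$ of dimension $n$. Write $\ini(F)$ for the initial form of $F$ in $\gr_vK$. The valuation is quasi-monomial, or equivalently Abhyankar, if there are $s_1,\dots,s_n\in K^\times$ with algebraically independent initial forms \cite{ELS03}. We allow the trivial valuation. Restrictions of such valuations to subfields are again quasi-monomial.

For a rational $n$-form $\omega\ne0$, put
\begin{equation}\label{eq:A}
A_\omega(v)=v\Big(\frac{\omega}{d\log s_1\wedge\dots\wedge d\log s_n}\Big).
\end{equation}
The restriction of $v$ to $\bC(s_1,\dots,s_n)$ is toric. So, by the ramification formula, $A_\omega(v)$ is the log discrepancy of $v$ with respect to $-\operatorname{div}\omega$ on any proper normal model. In particular, it does not depend on the $s_i$, and it can be computed after a finite extension of $K$. It equals $A_X(v)$ if $\omega$ generates the canonical sheaf of $X$ at the center of $v$.

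\subsection{The $\beta$-invariant of a weighted homogeneous pair}\label{sec:beta}
Grade $P=\bC[x,y,z]$ by a weight $w\in\bR_{>0}^3$. Let $G\ne0$ be a homogeneous polynomial such that
\begin{equation}\label{eq:normal}
|w|-\tfrac12\deg G=3,
\end{equation}
and put $\Delta_G=\frac12(G=0)$. Let $P_{\le m}$ be the span of the monomials of degree at most $m$. Its dimension is $N_m\sim m^3/(6w_xw_yw_z)$.

The following is the Fujita--Li invariant \cite{Fuj19,Li17} in the form used for Fano cones; compare \cite{XZ21,LW24}. We prove the properties that we need.

\begin{definition}
For a quasi-monomial valuation $v$ on $\bC(x,y,z)$, put $A(v)=A_{dx\wedge dy\wedge dz}(v)$ and
\[
S(v)=\limsup_{m\to\infty}\frac4{mN_m}\max_{\{F_i\}}\sum_iv(F_i),\qquad
\beta(v)=A(v)-\tfrac12v(G)-S(v),
\]
where $\{F_i\}$ runs over the bases of $P_{\le m}$.
\end{definition}

The maximum is attained by any basis compatible with the filtration defined by $v$. If $\phi$ is irreducible and homogeneous, then the orders along $\phi$ of a basis compatible with $\ord_\phi$ add up to $\sum_{i\ge1}N_{m-i\deg\phi}$. Hence
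\begin{equation}\label{eq:Sdiv}
S(\ord_\phi)=1/\deg\phi.
\end{equation}
For the monomial valuation with weight $u\in\bR^3$, whose entries may have any sign, we get
\begin{equation}\label{eq:betamon}
\beta(u)=\sum_{i\in\{x,y,z\}}u_i\Big(1-\frac1{w_i}\Big)-\frac12u(G).
\end{equation}
The invariants $A$, $S$ and $\beta$ do not depend on the choice of homogeneous coordinates.

The grading defines an action of a torus $T$ on $\bA^3$. A valuation is $T$-invariant if and only if its value on a polynomial is the least value on its homogeneous components. We call such a valuation \emph{homogeneous}.

\begin{lemma}\label{lem:valuative}
Assume $\beta(v)\ge0$ for every homogeneous quasi-monomial valuation $v$. Then $(\bA^3,\Delta_G)$ is klt and $\hvol(0,\bA^3,\Delta_G)=27/(w_xw_yw_z)$.
\end{lemma}

\begin{proof}
Let $E$ be a $T$-invariant prime divisor over $\bA^3$. Then $\ord_E(\phi)\ge1$ for some irreducible homogeneous $\phi$, so $\ord_E\ge\ord_\phi$ on $P$. Thus $A_{\bA^3,\Delta_G}(E)\ge S(\ord_E)>0$ by \eqref{eq:Sdiv}. An equivariant log resolution now shows that the pair is klt.

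By Theorem \ref{thm:known}(1), the minimizer $v$ is homogeneous and quasi-monomial. We use the counting argument of \cite{Fuj18,Liu18}. Order a compatible basis of $P_{\le m}$ so that $v(F_1)\le v(F_2)\le\cdots$. Then $F_1,\dots,F_i$ are linearly independent modulo the ideal $\{v>v(F_i)\}$. Hence $v(F_i)\ge(1-o(1))(6i/\vol(v))^{1/3}$ as $i\to\infty$, uniformly in $m$. Summing over $i$ gives
\[
A_{\bA^3,\Delta_G}(v)\ge S(v)\ge3\big(w_xw_yw_z\vol(v)\big)^{-1/3}.
\]
So $\hvol(v)\ge27/(w_xw_yw_z)$. By \eqref{eq:normal}, the monomial valuation of weight $w$ attains this value.
\end{proof}

\section{Local volumes when $g$ has multiplicity two}\label{sec:two}

After completing a square, we may assume $X=(t_1t_2=h)\subset\bA^2\times B$. Here $o\in B$ is a smooth surface and $h\ne0$ has multiplicity $m\ge2$. The group $\bG_m$ acts with weights $1,-1$ on $t_1,t_2$. For a quasi-monomial valuation $\mu$ centered at $o\in B$, put
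\[
\Phi(\mu)=\frac{4A_B(\mu)^3\vol(\mu)}{\mu(h)}.
\]
This is invariant under scaling. For the monomial valuation $\mu_k$ of weight $(1,k)$ in some coordinates, we have $\Phi(\mu_k)=4(1+k)^3/(k\mu_k(h))$.

\begin{lemma}\label{lem:Gm}
Let $v$ be a $\bG_m$-invariant quasi-monomial valuation centered at $o\in X$, with restriction $\mu$ to $B$. Then $\hvol(v)\ge\Phi(\mu)$, with equality if $v(t_1)=v(t_2)$.
\end{lemma}

\begin{proof}
The canonical sheaf of $X$ is generated by $d\log t_1\wedge dx\wedge dz$. By invariance, $\ini(t_1)$ is transcendental over $\gr_\mu\bC(B)$. So \eqref{eq:A} gives $A_X(v)=A_B(\mu)$. The valuation respects the decomposition
\[
\mathcal O_X=\bigoplus_{i\ge0}t_1^i\mathcal O_B\oplus\bigoplus_{i>0}t_2^i\mathcal O_B.
\]
Summing colengths, we get $\vol(v)=\vol(\mu)\big(1/v(t_1)+1/v(t_2)\big)$. The result follows from $v(t_1)+v(t_2)=\mu(h)$.
\end{proof}

\begin{lemma}\label{lem:tree}
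For every $\mu$, there are coordinates on $B$ and $k\in[1,2]$ such that $\Phi(\mu_k)\le\Phi(\mu)$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapter 3]{FJ04}. The valuations $\nu$ normalized by $\nu(\fm_o)=1$ form a tree rooted at $\ord_o$, parameterized by the skewness $\alpha=1/\vol$. For an irreducible germ $\phi$ with curve valuation $\nu_\phi$, one has $\nu(\phi)=\mult(\phi)\,\alpha(\nu\wedge\nu_\phi)$. Along a segment from the root, the slope $dA_B/d\alpha$ is a nondecreasing positive integer. The part of $[\ord_o,\mu]$ on which it equals $1$ is a segment $[\ord_o,\mu_k]$, where $\mu_k$ is monomial in suitable coordinates and $\alpha(\mu_k)=k$.

Normalize $\mu$ and put $\theta=\alpha(\mu)/k\ge1$. These facts give
\[
\vol(\mu)=\theta^{-1}\vol(\mu_k),\qquad\mu(h)\le\theta\mu_k(h),
\]
\[
A_B(\mu)\ge1+k+2k(\theta-1)\ge\theta A_B(\mu_k).
\]
Hence $\Phi(\mu)\ge\theta\Phi(\mu_k)\ge\Phi(\mu_k)$. Finally, $\mu_k(h)/k$ is nonincreasing in $k$, and $(1+k)^3/k^2$ is increasing for $k\ge2$. So $\Phi(\mu_k)\ge\Phi(\mu_2)$ for $k\ge2$.
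\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cA} and of Theorem \ref{thm:main} for $\mult_og=2$]
The minimizer is $\bG_m$-invariant. By Lemmas \ref{lem:Gm} and \ref{lem:tree}, $\hvol(o,X)\ge\Phi(\mu_k)$ for some coordinates and some $k\in[1,2]$. Conversely, take any coordinates and any $k$, and give $(t_1,t_2,x,z)$ the weight $\mathbf w=(\frac12\mu_k(h),\frac12\mu_k(h),1,k)$. The initial form $t_1t_2-h_{(1,k)}$ is irreducible, and $\hvol(v_{\mathbf w})=\Phi(\mu_k)$ by Lemma \ref{lem:Gm}. This number is also the right-hand side of \eqref{eq:upper}. Theorem \ref{thm:main} follows in this case, and $\hvol(o,X)$ is the minimum of $\Phi(\mu_k)$ over all coordinates and $k\in[1,2]$.

For $k\le2$, the valuation $\mu_k$ depends only on $k$ and the tangent line of $(z=0)$. If this line has multiplicity at most $m/2$ in the tangent cone of $(h=0)$, then $\mu_k(h)\le m(1+k)/2$. Therefore
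\[
\Phi(\mu_k)\ge\frac{8(1+k)^2}{mk}\ge\frac{32}m=\Phi(\mu_1).
\]
This proves Theorem \ref{thm:cA}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:list}]
By \cite[Theorem 1.2]{Liu25}, a threefold singularity of local volume at least $9$ is smooth, is a cyclic quotient singularity of order $2$ or $3$, or has type $cA_1$ or $cA_2$. The smooth and quotient points have volumes $27$, $\frac{27}2$ and $9$. So we apply Theorem \ref{thm:cA} with $m\in\{2,3\}$.

If the leading form of $h$ is reduced, the volume is $16$ or $\frac{32}3$. Otherwise we may assume that the leading form is $xz^2$, $z^2$ or $z^3$.

Suppose it is $xz^2$. Then $\mu_k(h)\le1+2k$, with equality for $k\le\frac32$. The function $4(1+k)^3/(k(1+2k))$ has its minimum at $k=\frac{1+\sqrt3}2<\frac32$, and the value there is $6\sqrt3$.

In the remaining cases, $\mu_k(h)$ is given on $[1,2]$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
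\begin{array}{|c|l|c|c|c|}\hline
\text{leading form}&\text{monomials of }h&\mu_k(h)&k_0&\Phi(\mu_{k_0})\\\hline
z^2&x^3&\min\{2k,3\}&3/2&125/9\\
z^2&\text{no }x^3&2k&2&27/2\\
z^3&x^4&\min\{3k,4\}&4/3&343/36\\
z^3&x^3z,\text{ no }x^4&\min\{3k,3+k\}&3/2&250/27\\
z^3&x^5,\text{ no }x^4,\ x^3z&\min\{3k,5\}&5/3&2048/225\\
z^3&\text{no }x^4,\ x^3z,\ x^5&3k&2&9\\\hline
\end{array}
\]
On $[1,2]$, the function $(1+k)^3/k^2$ decreases, while $(1+k)^3/k$ and $(1+k)^3/(k(3+k))$ increase. So the minimum is attained at $k_0$. All these cases occur.
\end{proof}

\section{Local volumes when $g$ has multiplicity three}\label{sec:three}

Let $o\in Y$ be a smooth threefold, let $D=(g=0)$ have multiplicity $3$ at $o$, and let $X=(t^2+g=0)$ be klt. The double cover $X\to(Y,\frac12D)$ is crepant. So $(Y,\frac12D)$ is klt, and Theorem \ref{thm:known}(2) gives
\begin{equation}\label{eq:cover}
\hvol(o,X)=2\,\hvol(o,Y,\tfrac12D).
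\end{equation}
Given local coordinates $x,y,z\in\mathcal O_{Y,o}$ and $w\in\bR^3_{>0}$, the monomial valuation of weight $w$ on this pair has normalized volume
\[
V(w)=\frac{(|w|-\frac12w(g))^3}{w_xw_yw_z}.
\]

\begin{definition}
In the setting of Section \ref{sec:beta}, we call $G$ \emph{Newton semistable} if $\beta(u)\ge0$ for every $u\in\bR^3$ in every system of homogeneous coordinates.
\end{definition}

By \eqref{eq:betamon} and the separation theorem for convex sets, condition (2) of Theorem \ref{thm:criterion} says exactly that $g_w$ is Newton semistable. The main step is the following proposition, which is proved in Section \ref{sec:comp}.

\begin{proposition}\label{prop:key}
In the setting of Section \ref{sec:beta}, assume that $G\in(x,y,z)^3$ and $\deg G\le3\max\{w_x,w_y,w_z\}$. If $G$ is Newton semistable, then $\beta(v)\ge0$ for every homogeneous quasi-monomial valuation $v$.
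\end{proposition}

\begin{lemma}\label{lem:min}
The infimum of $V$ over all local coordinates and weights is attained. If it is attained at $w$, normalized by $|w|-\frac12w(g)=3$, then $g_w$ is Newton semistable.
\end{lemma}

\begin{proof}
The log canonical threshold of $g$ is greater than $\frac12$. So there is $c>0$ such that $|w|-\frac12w(g)\ge c|w|$ for all coordinates and weights. Hence $V(w)\ge c^3\max_i w_i/\min_i w_i$. After scaling, we may therefore restrict to $w\in[1,M]^3$, with $M$ independent of the coordinates.

In any coordinates, $g$ has a monomial of total degree $3$. Thus, on $[1,M]^3$, the function $V$ depends only on which monomials of total degree at most $3M$ occur in $g$. We are minimizing finitely many continuous functions on a compact set, so the infimum is attained.

Let $w$ be a normalized minimum point. A homogeneous change of coordinates, applied to $x,y,z\in\mathcal O_{Y,o}$, gives new local coordinates and the same monomial valuation. For $u\in\bR^3$ and small $\eta>0$, we have $(w+\eta u)(g)=w(g)+\eta\,u(g_w)$ in these coordinates. Therefore
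\[
0\le\frac d{d\eta}\Big|_{\eta=0^+}\log V(w+\eta u)=\sum_iu_i-\frac12u(g_w)-\sum_i\frac{u_i}{w_i}=\beta(u).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:criterion} and of Theorem \ref{thm:main} for $\mult_og=3$]
Let $w$ be normalized, and put $G=g_w$ and $\mathbf w=(\frac12w(g),w)$. Whenever $f_{\mathbf w}=t^2+G$ is irreducible, the valuation $v_{\mathbf w}$ has log discrepancy $3$ and volume $2/(w_xw_yw_z)$. Thus
\begin{equation}\label{eq:54}
\hvol(v_{\mathbf w})=2V(w)=\frac{54}{w_xw_yw_z},
\end{equation}
which is also the right-hand side of \eqref{eq:upper}. If (1) holds, then $w$ minimizes $V$ by \eqref{eq:cover}, and (2) follows from Lemma \ref{lem:min}.

Assume (2). Since $\mult_og=3$, we have $G\in(x,y,z)^3$ and $\deg G\le3\max_i w_i$. By Proposition \ref{prop:key} and Lemma \ref{lem:valuative}, the pair $(\bA^3,\Delta_G)$ is klt with local volume $V(w)$. In particular, $G$ is reduced, so $t^2+G$ is irreducible.

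The weights for which $G$ is homogeneous form a rational subspace of $\bR^3$. Approximating $w$ in this subspace, we find an integral weight $w'$ with $g_{w'}=G$. The extended Rees algebra of $w'$ gives a family over $\bA^1$, with a section, that degenerates $o\in(Y,\frac12D)$ to $0\in(\bA^3,\Delta_G)$. By Theorem \ref{thm:known}(3),
\[
V(w)\ge\hvol(o,Y,\tfrac12D)\ge\hvol(0,\bA^3,\Delta_G)=V(w).
\]
Together with \eqref{eq:cover} and \eqref{eq:54}, this proves (1).

Finally, Lemma \ref{lem:min} provides coordinates and a weight satisfying (2). This completes the proof of both theorems.
\end{proof}

\begin{example}\label{ex:E8}
Let $g=y^3+xy^2z+z^5+x^{10}$, so that $X$ has type $cE_8$. Take $w=(2,7,4)$. Then $w(g)=20$, the weight is normalized, and $g_w=xy^2z+z^5+x^{10}$. The point in Theorem \ref{thm:criterion} is
\[
\big(1,\tfrac{12}7,\tfrac32\big)=\tfrac67(1,2,1)+\tfrac17\big(1,0,\tfrac92\big).
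\]
Up to scaling, the homogeneous changes of coordinates are $z\mapsto z+cx^2$. After any of them, $g_w$ contains $xy^2z$, $z^5$, and one of $x^2z^4$ and $x^{10}$. So condition (2) holds and $\hvol(o,X)=\frac{27}{28}$. Since $g_w$ has multiplicity $4$, the stable degeneration is not cDV.
\end{example}

\begin{example}\label{ex:sharp}
Let $X=(t^2=q^2+g_m)$, where $q=xy-z^2$ and $g_m$ is a general form of degree $m\ge5$. Putting $t_1=t+q$ and $t_2=t-q$, we have
\[
X=(t_1t_2=g_m,\ t_1-t_2=2q)\subset\bA^5.
\]
The weight $(\frac m2,\frac m2,1,1,1)$ degenerates $X$ to $X_0=(t_1t_2=g_m,\ q=0)$. This is the quasi-\'etale quotient of $(t_1t_2=g_m(a^2,b^2,ab))$ by $(a,b)\mapsto(-a,-b)$. So $X_0$ and $X$ are klt, and $\hvol(0,X_0)=8/m$ by Theorems \ref{thm:cA}(1) and \ref{thm:known}(2). The weight defines a valuation on $X$ of log discrepancy $1$ and volume $8/m$, which is the minimizer by Theorem \ref{thm:known}(3). The stable degeneration $X_0$ has embedding dimension $5$. Hence Theorem \ref{thm:main} fails in multiplicity $4$.
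\end{example}

\section{Computations of $\beta$-invariants}\label{sec:comp}

In this section, we prove Proposition \ref{prop:key} and keep its assumptions. Name the variables so that $w_y$ is the largest weight. No order between $w_x$ and $w_z$ is assumed. Let $n=\deg_yG\le3$. After scaling $G$, we can write
\[
G=c_0y^3+py^2+qy+h,\qquad c_0\in\{0,1\},\quad p,q,h\in\bC[x,z].
\]
By \eqref{eq:normal}, the coefficient $p$ is homogeneous of degree
\begin{equation}\label{eq:rho}
\rho:=\deg G-2w_y=2w_x+2w_z-6\le w_y,
\end{equation}
and $\rho=w_y$ if $n=3$. From now on, a valuation is called \emph{monomial} if it is monomial in some homogeneous coordinates. Such valuations have $\beta\ge0$ by assumption.

An irreducible homogeneous polynomial $\psi\in\bC[x,z]$ is of one of two kinds. Either it is one of a pair of homogeneous coordinates of $\bC[x,z]$, or it is a multiple of $z^a-cx^b$ with $c\neq0$ and $a,b\ge2$ coprime. In the second case we call $\psi$ \emph{singular}, and we have
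\begin{equation}\label{eq:sing}
\deg\psi>w_x+w_z.
\end{equation}

\subsection{Consequences of Newton semistability}

\begin{lemma}\label{lem:newton}
After a homogeneous change of coordinates, the following hold.
\begin{enumerate}
\item We have $w_x,w_z\ge1$, $w_y\ge2$ and $n\ge2$.
\item If $n=2$, then no homogeneous coordinate $z$ of $\bC[x,z]$ satisfies both $z^2\mid p$ and $z\mid q$.
\item As a polynomial in $y$ over $\bC(x,z)$, $G$ has no repeated root.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:betamon} to the standard basis vectors. This shows that all weights are at least $1$, and that $G$ is not divisible by the square of a homogeneous coordinate. The vector $u=(1,1,1)$ gives $\sum_i1/w_i\le\frac32$, so $w_y\ge2$.

If $n\le1$, then $u=(0,-1,0)$ gives $w_y\le2$. In that case all weights equal $2$ and $G$ is a cubic form, so a linear change of coordinates makes $n=3$.

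(2) Suppose $z^2\mid p$ and $z\mid q$. Then $2w_z\le\rho\le w_y$. For $u=(0,-1,1)$ we have $u(G)\ge0$. So $\beta(u)\le1/w_y-1/w_z<0$, a contradiction.

(3) Otherwise $G$ has a homogeneous factor $(p'y+q')^2$ with $p'\ne0$. Since $p'y+q'$ is not a coordinate, $p'$ is not constant. Hence $n=2$, $p'^2\mid p$ and $p'\mid q$. By \eqref{eq:rho}, $\deg p'<w_x+w_z$. So the irreducible factors of $p'$ are coordinates by \eqref{eq:sing}, which contradicts (2).
\end{proof}

\subsection{Valuations as discs}
Let $K=\bC(x,z)$. Let $\mu=\epsilon\ord_\psi$, where $\epsilon\in\{0,1\}$ and $\psi\in\bC[x,z]$ is irreducible and homogeneous of degree $e$. Extend $\mu$ to $\overline K$. For $r\in\overline K$ and $\tau\in\bR$, define
\[
v_{r,\tau}\Big(\sum_ic_i(y-r)^i\Big)=\min_i\{\mu(c_i)+i\tau\}.
\]
This valuation depends only on the \emph{disc} $\{r'\in\overline K:\mu(r'-r)\ge\tau\}$ and on $\tau$. We use the same notation for its restriction to $K(y)$.

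\begin{lemma}\label{lem:disc}
It suffices to prove $\beta(v_{r,\tau})\ge0$ for all $\mu$, $r$ and $\tau$ as above.
\end{lemma}

\begin{proof}
Let $v$ be homogeneous and quasi-monomial. For $\lambda\in\bR$, let $v_\lambda$ be the homogeneous valuation with $v_\lambda(F)=v(F)+\lambda\deg F$ for homogeneous $F$. We may choose the $s_i$ in \eqref{eq:A} homogeneous, and they then serve for $v_\lambda$ as well. Thus $v_\lambda$ is quasi-monomial and $A(v_\lambda)=A(v)+\lambda|w|$. Using homogeneous compatible bases, we get $S(v_\lambda)=S(v)+3\lambda$. Hence $\beta(v_\lambda)=\beta(v)$ by \eqref{eq:normal}.

Consider the ratio $v(\psi)/\deg\psi$ on the irreducible homogeneous polynomials in $\bC[x,z]$, taken up to scalars. It takes its minimum value on all of them with at most one exception. This is clear if $w_z/w_x$ is irrational, since only $x$ and $z$ occur. If $w_z/w_x=b/a$ in lowest terms, it holds because any two members of the pencil $\langle z^a,x^b\rangle$ span it.

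After replacing $v$ by a positive multiple of some $v_\lambda$, we may therefore assume $v|_K=\epsilon\ord_\psi$. Since $v$ is Abhyankar, the extension from $K$ to $K(y)$ increases the rational rank or the residual transcendence degree. Such an extension has the form $v_{r,\tau}$; see \cite[\S1.4.4]{Ber90}.
\end{proof}

\begin{lemma}\label{lem:AS}
We have $A(v_{r,\tau})=\epsilon+\tau$. Moreover,
\begin{align}
S(v_{r,\tau})&\le S(v_{r,\tau'})+\frac{\tau-\tau'}{w_y}\qquad\text{for }\tau'\le\tau,\label{eq:lip}\\
S(v_{r,\tau})&\le\frac\epsilon e+\frac\tau{w_y}.\label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
Over $K(r)$ we have $dx\wedge dy\wedge dz=dx\wedge d(y-r)\wedge dz$. Taking $y-r$ as one of the $s_i$ in \eqref{eq:A} gives $A(v_{r,\tau})=A_{dx\wedge dz}(\mu)+\tau=\epsilon+\tau$.

For $F\in P$, we have $v_{r,\tau}(F)\le v_{r,\tau'}(F)+(\tau-\tau')\deg_yF$. Any two filtrations of a finite-dimensional vector space have a common compatible basis. Sum the inequality over a basis of $P_{\le m}$ compatible with both $v_{r,\tau}$ and $\deg_y$. The $y$-degrees add up to $(1+o(1))mN_m/(4w_y)$, which gives \eqref{eq:lip}.

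For $\tau'\le\mu(r)$, we have $v_{r,\tau'}=v_{0,\tau'}$, and $S(v_{0,\tau'})=\epsilon/e+\tau'/w_y$ by the count used for \eqref{eq:Sdiv}. So \eqref{eq:lip} implies \eqref{eq:crude}.
\end{proof}

Let $r_1,\dots,r_n\in\overline K$ be the roots of $G$.

\begin{lemma}\label{lem:tworoots}
It suffices to prove $\beta(v_{r,\tau})\ge0$ when $\epsilon=1$ and the disc contains at least two roots of $G$.
\end{lemma}

\begin{proof}
Up to a term independent of $\tau$, the value $v_{r,\tau}(G)$ equals $\sum_i\min\{\tau,\mu(r-r_i)\}$. Suppose that the disc contains at most one root. Let $\tau'<\tau$ be the second largest of the numbers $\mu(r-r_i)$, counted with repetition. Then $v_{r,\tau}(G)-v_{r,\tau'}(G)\le\tau-\tau'$. Lemma \ref{lem:AS} and $w_y\ge2$ give
\[
\beta(v_{r,\tau})-\beta(v_{r,\tau'})\ge(\tau-\tau')\Big(1-\frac12-\frac1{w_y}\Big)\ge0.
\]
So we may assume that the disc contains $r_1$ and $r_2$. These are distinct by Lemma \ref{lem:newton}(3). If $\epsilon=0$, then $\tau\le\mu(r_1-r_2)=0$, and $v_{r,\tau}=v_{0,\tau}$ is monomial.
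\end{proof}

\subsection{Estimates from the discriminant}
From now on, $\mu=\ord_\psi$ and $v=v_{r_1,\tau}$ with $\tau\le\mu(r_1-r_2)$. Put
\[
l=\begin{cases}\mu(p)&\text{if }n=2,\\ \min\{\tau,\mu(r_1-r_3)\}&\text{if }n=3.\end{cases}
\]
Then $v(G)=2\tau+l$, so
\begin{equation}\label{eq:betal}
\beta(v)=1-\frac l2-S(v).
\end{equation}

Suppose $n=2$. The discriminant $p^2(r_1-r_2)^2$ is a nonzero homogeneous polynomial of degree $2\rho+2w_y\le4w_y$. So $2\tau e\le4w_y$, and \eqref{eq:crude} gives
\begin{equation}\label{eq:n2}
e\,\beta(v)\ge\frac{(2-l)e}2-3\qquad(n=2).
\end{equation}

Suppose $n=3$. The roots are integral over $\bC[x,z]$, so $\mu(r_i)\ge0$. The discriminant $\prod_{i<j}(r_i-r_j)^2$ is a nonzero homogeneous polynomial of degree $6w_y$. So $(2\tau+4l)e\le6w_y$. Since $l\le\tau$, this and \eqref{eq:crude} give
\begin{equation}\label{eq:n3}
le\le w_y,\qquad e\,\beta(v)\ge\frac{(2-l)e}2-4+\frac{2le}{w_y}\qquad(n=3).
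\end{equation}

\begin{lemma}\label{lem:singular}
If $\psi$ is singular, then $\beta(v)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} and \eqref{eq:sing}, we have $e>3+\rho/2$. If $n=2$, then $le\le\rho<2e-6$, and \eqref{eq:n2} applies.

Let $n=3$, so that $e>3+w_y/2\ge4$. If $l<0$, then $\tau=l<0$, and $\beta(v)>1-1/e>0$ by \eqref{eq:crude} and \eqref{eq:betal}. Otherwise $le\in[0,w_y]$. The lower bound in \eqref{eq:n3} is an affine function of $le$. Its values at the two endpoints are $e-4$ and $e-w_y/2-2$, and both are positive.
\end{proof}

\subsection{The case when $\psi$ is a coordinate}
We may now assume that $\psi=z$ and that $v$ is not monomial. In particular, $e=w_z$. Initial forms of elements of $\overline K$ are taken with respect to $\mu$. The initial form of a nonzero homogeneous element of $\bC[x,z]$ is its term of lowest order in $z$.

Among the homogeneous polynomials $R\in\bC[x,z]$ of degree $w_y$, including $0$, choose one that maximizes $v(y-R)$. This is possible because $v$ takes finitely many values on a finite-dimensional space. Replace $y$ by $y-R$, and put $j=v(y)$. Then
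\begin{equation}\label{eq:max}
v(y-R)\le j\qquad\text{for all such }R.
\end{equation}
If $j=\tau$, then $v=v_{0,\tau}$ is monomial. Hence $j<\tau$. It follows that $\mu(r_1)=\mu(r_2)=j$, and that $r_1$ and $r_2$ have the same initial form $\bar r$.

\begin{lemma}\label{lem:initial}
After rescaling $x$, we have
\[
\bar r=\frac{z^j}{x^i},\qquad\ini(p)=cx^kz^l,\qquad\ini(q)=-2\ini(p)\,\bar r,\qquad\ini(h)=\ini(p)\,\bar r^2,
\]
where $c\ne0$ and $i,j,k,l$ are integers with $i\ge1$, $j\ge2$, $k\ge2i$ and $l\ge0$. Moreover,
\begin{equation}\label{eq:degp}
(2-l)w_z=6+(k-2)w_x.
\end{equation}
\end{lemma}

\begin{proof}
We first prove that $\mu(p)=l$ and that the formulas for $\ini(q)$ and $\ini(h)$ hold. For $n=2$, this follows from $q=-p(r_1+r_2)$ and $h=pr_1r_2$.

Let $n=3$. The mean $R_0=-p/3$ of the roots does not lie in the disc, since $v$ is not monomial. So $r_3$ does not lie in the disc, and $0\le l=\mu(r_1-r_3)<\tau$. The three elements $r_1-R_0$, $r_2-R_0$, $r_3-R_0$ have value $l$ and initial forms $\sigma,\sigma,-2\sigma$ for some $\sigma$. Their second and third elementary symmetric functions are homogeneous polynomials with initial forms $-3\sigma^2$ and $-2\sigma^3$. So $\sigma$ is a scalar multiple of a monomial of degree $w_y$ in $\bC[x,z]$. By \eqref{eq:max},
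\[
j\ge v(y-R_0-\sigma)>l.
\]
Therefore $\mu(r_3)=l<j$. Expanding $G=(y-r_1)(y-r_2)(y-r_3)$ gives $\ini(p)=-\ini(r_3)$ and the two formulas.

In both cases, we can write $\ini(p)=cx^kz^l$. Then $\bar r=-\ini(q)/(2\ini(p))$ is a multiple of a Laurent monomial $z^j/x^i$ of degree $w_y$. Since $h$ is a polynomial, $k\ge2i$ and $l+2j\ge0$.

Suppose $j<0$. Then $n=2$, $\mu(p)=l\ge2$ and $\mu(q)=l+j\ge1$, which contradicts Lemma \ref{lem:newton}(2). So $j\ge0$. By \eqref{eq:max}, $\bar r$ is not a polynomial, so $i\ge1$. We rescale $x$ to make the coefficient of $\bar r$ equal to $1$. Next, $jw_z=w_y+iw_x>w_z$ gives $j\ge2$. Finally, \eqref{eq:degp} follows from $kw_x+lw_z=\rho$ and \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{lem:easy}
If $n=2$ or $k\ge3$, then $\beta(v)\ge0$.
\end{lemma}

\begin{proof}
Since $k\ge2$, the case $n=2$ follows from \eqref{eq:n2} and \eqref{eq:degp}. For $n=3$, \eqref{eq:n3} and \eqref{eq:degp} give
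\[
w_z\beta(v)\ge\frac{(k-2)w_x}2-1.
\]
If $k\ge4$, this is nonnegative because $w_x\ge1$. If $k=3$, then $i=1$. Both $p$ and $\bar r$ have degree $w_y$, so
\[
4w_x=(j-l)w_z\ge(2-l)w_z=6+w_x.
\]
Hence $w_x\ge2$, and again $\beta(v)\ge0$.
\end{proof}

In the remaining case the bound \eqref{eq:crude} is too weak, and we compute $S(v)$ exactly.

\begin{lemma}\label{lem:last}
If $n=3$ and $k=2$, then $\beta(v)\ge0$.
\end{lemma}

\begin{proof}
Here $i=1$. From \eqref{eq:degp} and $w_y=2w_x+lw_z=jw_z-w_x$, we get
\begin{equation}\label{eq:lastw}
(2-l)w_z=6,\qquad3w_y=(2j+l)w_z.
\end{equation}
We have $\ini(h)=cz^{l+2j}$ and $\ini(q)=-2cxz^{l+j}$. By homogeneity, $h=cz^{l+2j}$ and $q=-2cx'z^{l+j}$, where $x'-x$ is zero or a scalar multiple of a positive power of $z$. Replacing $x$ by $x'$, we obtain
\[
G=H+cz^l\phi^2,\qquad\phi=xy-z^j,\qquad H=y^2(y+p_1),
\]
where $p_1=p-cx^2z^l$. By \eqref{eq:max}, $v(y+p_1)\le j$. Hence
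\begin{equation}\label{eq:H}
v(H)\le3j,\qquad v(\partial_yH)\ge v(H)-j.
\end{equation}

Put $\kappa=v(\phi)=\min\{\tau,\mu(r_1-z^j/x)\}$, so that $j<\kappa\le\tau$. We claim that $\kappa=\tau$. Otherwise $v(G)=l+2\tau>l+2\kappa$, which forces $v(H)=l+2\kappa$. Then \eqref{eq:H} gives
\[
v(\partial_yH)\ge l+2\kappa-j>l+\kappa=v\big(\partial_y(z^l\phi^2)\big).
\]
So $v(\partial_yG)=l+\kappa$. But the definition of $v_{r_1,\tau}$ gives $v(\partial_yG)\ge v(G)-\tau=l+\tau$, a contradiction. This proves the claim.

Thus $v=v_{z^j/x,\tau}$. Moreover, $G$ and $z^l\phi^2$ both have value $l+2\tau$, so
\begin{equation}\label{eq:tau}
l+2\tau\le v(H)\le3j.
\end{equation}

Consider the homogeneous basis of $P$ consisting of the products $\phi^aM$, where $a\ge0$ and $M$ is a monomial not divisible by $xy$. In $\gr_v$, the initial forms of $x$, $z$ and $\phi$ are algebraically independent, and that of $y$ is $z^j/x$. So the basis elements have linearly independent initial forms, and the basis is compatible with $v$. It is also compatible with $\ord_\phi$ and with the monomial valuation $v_{0,j}$ of weight $(0,j,1)$. On this basis, $v=v_{0,j}+(\tau-j)\ord_\phi$. Since $\deg\phi=jw_z$, we obtain
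\[
S(v)=\frac1{w_z}+\frac j{w_y}+\frac{\tau-j}{jw_z}.
\]
By \eqref{eq:lastw} and \eqref{eq:tau},
\[
w_zS(v)\le1+\frac{3j}{2j+l}+\frac{j-l}{2j}\le3=\Big(1-\frac l2\Big)w_z.
\]
Now \eqref{eq:betal} gives $\beta(v)\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
By Lemmas \ref{lem:disc} and \ref{lem:tworoots}, it suffices to treat a disc over $\ord_\psi$ that contains two roots of $G$. If $\psi$ is singular, Lemma \ref{lem:singular} applies. If $\psi$ is a coordinate, then either the valuation is monomial, or one of Lemmas \ref{lem:easy} and \ref{lem:last} applies.
\end{proof}

\end{document}
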